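\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\inn}{\mathrm{inn}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ph}{\mathrm{Ph}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}

\title{Derivation length and automorphism length via central sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
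We compare two transfinite invariants of a separable unital C*-algebra $A$, its derivation length and its automorphism length. A theorem of Lupini states that they coincide, unless the first is a countable ordinal $\alpha$, neither $1$ nor a limit, and the second is $\alpha+1/2$.

We give a short proof of a sharper statement: either
\[
\ell_{\Aut}(A)=\ell_{\aut}(A),
\]
or
\[
\ell_{\aut}(A)=0\quad\text{and}\quad\ell_{\Aut}(A)=1/2.
\]
The reason is that both lengths are governed by a single decreasing chain of C*-algebras of central sequences.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Work of Saint-Raymond \cite{SR}, Solecki \cite{So}, and Farah--Solecki \cite{FS} attaches to a Polish subgroup $N$ of a Polish group $G$ a canonical transfinite chain of Polish groups decreasing to $N$. The \emph{phantom length} of $G/N$ records when the chain reaches $N$, with fractional values describing the last step. Lupini \cite{L} studied this invariant for the inner derivations and the inner automorphisms of a separable unital C*-algebra $A$, where it yields the \emph{derivation length} $\ell_{\aut}(A)$ and the \emph{automorphism length} $\ell_{\Aut}(A)$.

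The smallest values correspond to classical properties. Derivation length $0$ means that all derivations are inner, and the algebras with this property were determined by Elliott \cite{E} and Akemann--Pedersen \cite{AP}. Length at most $1$ means that the inner derivations, respectively the inner automorphisms, are closed in norm. Kadison--Lance--Ringrose \cite{KLR} proved that these two conditions are equivalent, and Somerset \cite{Som} expressed them in terms of the primitive spectrum. The main result of \cite{L}, Theorem 9.15 there, covers all values: the lengths can differ only if $\ell_{\aut}(A)=\alpha$ and $\ell_{\Aut}(A)=\alpha+1/2$, where $\alpha$ is zero or a countable successor ordinal greater than $1$.

In this paper we give a short proof of that theorem, which also shows that the successor exceptions never occur. We prove that
\[
\ell_{\Aut}(A)=\ell_{\aut}(A)
\]
as soon as $A$ has an outer derivation, while otherwise
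\[
\ell_{\aut}(A)=0\quad\text{and}\quad\ell_{\Aut}(A)\in\{0,1/2\}
\]
(Theorem \ref{thm:main}). We also recover the fact that neither length is a limit ordinal or $1/2+\varepsilon$.

The proof in \cite{L} carries the exponential map through the two chains, using a cocycle differential equation in one direction and Baker--Campbell--Hausdorff estimates in the other. We look only at the topologies that the chains induce on \emph{inner} derivations and \emph{inner} automorphisms. At stage $\alpha\geq1$, the bounded null sequences for these topologies turn out to be given by the self-adjoint elements and by the unitaries of one C*-algebra $C_\alpha$. Hence the two chains stop together. Moreover $C_\alpha$ is central in $\ell^\infty(A)/c_0(A)$, so that commutative functional calculus takes care of the fractional values. The model for this argument is \cite[Section 5]{KLR}, where derivations and automorphisms are compared through the distance to the center of $A$.

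Lengths below $1$ are treated in \cite{L} by means of a dichotomy for Borel reducibility, which rests on a theorem of Shani and on the structure theory of \cite{AP,E}. We neither use nor reprove that dichotomy; a Baire category argument in the Cantor space gives what is needed. We also do not use the classification of the Borel classes of Polish subgroups. That classification has been corrected in \cite{Lc}: a $\boldsymbol{\Sigma}^0_3$ Polish subgroup need not be $D(\boldsymbol{\Pi}^0_2)$, an implication invoked in \cite[Section 9]{L}. Besides textbook facts and Solecki's construction, which is needed to define the lengths, we quote only two classical theorems on derivations (Theorems \ref{thm:OP} and \ref{thm:KR}).

There are four sections after this introduction. Section \ref{sec:phantom} recalls the phantom length and describes it in terms of identity neighborhoods. Section \ref{sec:lengths} defines the two lengths of a C*-algebra and settles the values below $1$. The algebras $C_\alpha$ are constructed in Section \ref{sec:central}, and the comparison is carried out in Section \ref{sec:comparison}.

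\section{Phantom spaces}\label{sec:phantom}

In this section $G/N$ is a \emph{group with a Polish cover}: $G$ is a Polish group, and $N$ is a normal subgroup carrying its own Polish group topology, for which the inclusion into $G$ is continuous. An identity neighborhood of $N$ always refers to the topology of $N$, and need not be open. Limit ordinals are nonzero.

\subsection{Phantom subgroups}

Solecki's chain \cite[Section 2]{So} is defined by
\[
G_0=\overline{N}^{\,G},\qquad
G_{\alpha+1}=\bigcap_V N\,\overline{V}^{\,G_\alpha},\qquad
G_\lambda=\bigcap_{\alpha<\lambda}G_\alpha\quad(\lambda\text{ a limit}),
\]
where $V$ ranges over the identity neighborhoods of $N$. The group $G_0$ has the topology inherited from $G$, and the other terms are topologized as follows:
\begin{itemize}
\item[(S)] the sets $\overline{V}^{\,G_\alpha}\cap G_{\alpha+1}$ form a basis of identity neighborhoods of $G_{\alpha+1}$;
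\item[(L)] $G_\lambda$ has the coarsest topology making its inclusions into the $G_\alpha$, $\alpha<\lambda$, continuous.
\end{itemize}
Each $G_\alpha$, $\alpha<\omega_1$, is a Polish group in which $N$ is dense, the inclusions $N\to G_\alpha\to G_\beta$ are continuous for $\beta\leq\alpha$, and $G_\alpha=N$ from some countable stage on; see \cite{So,FS,Lc}. The quotients $G_\alpha/N$ are the \emph{phantom subgroups} $\Ph^\alpha(G/N)$ of \cite{L}.

\subsection{Phantom length}

The ordered set $\omega_1^{\Ph}$ is obtained from $\omega_1$ by inserting two formal symbols after each ordinal:
\[
\alpha<\alpha+1/2<\alpha+1/2+\varepsilon<\alpha+1.
\]
For $j\in\{0,1/2,1/2+\varepsilon\}$ one sets $1+(\alpha+j)=(1+\alpha)+j$. A set is $D(\boldsymbol{\Pi}^0_2)$ if it is the intersection of an $F_\sigma$ set and a $G_\delta$ set.

\begin{definition}[{\cite[Section 2]{L}}]
The \emph{phantom length} $\ell=\ell_{\Ph}(G/N)\in\omega_1^{\Ph}$ is determined by the following rules, for $\alpha<\omega_1$:
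\begin{itemize}
\item $\ell\leq\alpha$ if and only if $G_\alpha=N$;
\item $\ell\leq\alpha+1/2$ if and only if $N$ is $F_\sigma$ in $G_\alpha$;
\item $\ell\leq\alpha+1/2+\varepsilon$ if and only if $N$ is $D(\boldsymbol{\Pi}^0_2)$ in $G_\alpha$.
\end{itemize}
\end{definition}

These conditions can be tested near the identity of $N$. The category arguments involved are standard for Polish subgroups (compare \cite{So,FS,Lc}), and we give them in full.

\begin{lemma}\label{lem:local}
Let $\ell=\ell_{\Ph}(G/N)$ and $\alpha<\omega_1$. Then:
\begin{enumerate}
\item $\ell\leq\alpha$ if and only if $G_\alpha$ induces on $N$ the Polish topology of $N$;
\item $\ell\leq\alpha+1/2$ if and only if $N$ has a basis of identity neighborhoods that are closed in $G_\alpha$;
\item $\ell\leq\alpha+1/2+\varepsilon$ if and only if $G_{\alpha+1}=N$ and $N$ has a basis of identity neighborhoods that are $G_\delta$ subsets of $G_\alpha$.
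\end{enumerate}
\end{lemma}

\begin{proof}
(1) A continuous bijective homomorphism of Polish groups is a homeomorphism. Conversely, a subgroup that is Polish in the induced topology is closed, and $N$ is dense in $G_\alpha$.

(2) and (3). Bars denote closures in $G_\alpha$. Suppose that $N=D\cap\bigcup_kF_k$, where the $F_k$ are closed and $D$ is a $G_\delta$ set; in case (2) take $D=G_\alpha$. By the Baire category theorem in $N$, some $F_k$ contains a translate $gV$, with $g\in N$, of an identity neighborhood $V$ of $N$. For every $U\subseteq V$ we have $g\overline U\subseteq F_k$, whence
\[
\overline U\cap N=\overline U\cap g^{-1}D.
\]
This is a $G_\delta$ set, and it is closed in case (2). By (S), $\overline V$ contains a nonempty open subset $O$ of $G_{\alpha+1}$, and $O\cap N=O\cap g^{-1}D$ is a dense $G_\delta$ subset of $O$. By Pettis' theorem \cite[Theorem 9.9]{K}, the dense subgroup $N$ is open in $G_{\alpha+1}$, so $N=G_{\alpha+1}$. By (1) and (S), the sets $\overline U\cap N$, for identity neighborhoods $U\subseteq V$, form the required basis.

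The converse in (2) holds because $N$ is a countable union of translates of any identity neighborhood. For the converse in (3), let $W$ be an identity neighborhood of $N$ that is a $G_\delta$ subset of $G_\alpha$. Since $G_{\alpha+1}=N$, (1) and (S) give an identity neighborhood $V$ with $\overline V\cap N\subseteq W$. Then $\overline V\setminus N=\overline V\setminus W$ is $F_\sigma$. Choosing $g_k\in N$ with $N=\bigcup_kg_kV$, we see that
\[
N=\Bigl(\bigcup_kg_k\overline V\Bigr)\setminus\Bigl(\bigcup_kg_k(\overline V\setminus N)\Bigr)
\]
is a difference of two $F_\sigma$ sets.
\end{proof}

\section{Derivation length and automorphism length}\label{sec:lengths}

In this section we recall the two lengths from \cite{L}, and determine when the automorphism length is less than $1$. From now on $A$ is a separable unital C*-algebra with center $ZA$, and derivations and automorphisms are understood to preserve the involution.

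\subsection{Derivations}

The inner derivations are the maps $\ad(ih)\colon a\mapsto i[h,a]$ for $h\in A_{\mathrm{sa}}$. They form a separable real Banach space $\inn(A)\cong A_{\mathrm{sa}}/ZA_{\mathrm{sa}}$, whose open balls are
\[
B_r=\{\ad(ih):h\in A_{\mathrm{sa}},\ \|h\|<r\}.
\]
We reserve $\|\delta\|$ for the operator norm, so that $\|\delta\|<2r$ for $\delta\in B_r$. Let $\g_1$ be the closure of $\inn(A)$ in the operator norm, and let $\g_{1+\xi}$ be the term of index $\xi$ in Solecki's chain for $\g_1/\inn(A)$. Thus the groups $\g_\alpha$, $1\leq\alpha<\omega_1$, satisfy (S) and (L). We also write $\g_\infty$ for the Banach space $\inn(A)$.

\begin{definition}
The \emph{derivation length} $\ell_{\aut}(A)$ is $0$ if all derivations of $A$ are inner, and $1+\ell_{\Ph}(\g_1/\inn(A))$ otherwise.
\end{definition}

The following theorem is from \cite{OP}; see also \cite[Theorem 8.6.5]{P}, and \cite[Section 3.11]{P} for the equivalent forms of semicontinuity.

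\begin{theorem}[Olesen--Pedersen]\label{thm:OP}
For every derivation $\delta$ of $A$ there is $b\in A^{**}$ such that $0\leq b\leq\|\delta\|$, $\delta(a)=i[b,a]$ for $a\in A$, and $b$ is lower semicontinuous. That is, for every $\eta>0$ the element $b+\eta1$ is the weak* limit of an increasing net in $A_+$.
\end{theorem}

We use it through a well-known convexity argument; compare \cite[Lemma 8.6.12]{P} and the summable central sequences of \cite{AP}.

\begin{lemma}\label{lem:series}
Let $\delta$ be a derivation of $A$ with $\|\delta\|<r$. There is a sequence $(x_n)$ in $A_+$, all of whose partial sums have norm less than $r$, such that
\[
\delta(a)=\sum_ni[x_n,a]\qquad(a\in A),
\]
and the series converges absolutely for $a$ in a dense subset of $A$.
\end{lemma}

\begin{proof}
Let $(a_k)_{k\geq1}$ be dense in $A$. Theorem \ref{thm:OP} gives an increasing net $(b_j)$ in $A_+$, with $\|b_j\|<r$, such that $i[b_j,a]\to\delta(a)$ weakly in $A$ for every $a\in A$. By the Hahn--Banach theorem in $A^n$, every tail of the net has a convex combination $h_n$ with
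\[
\|\delta(a_k)-i[h_n,a_k]\|<2^{-n}\qquad(k\leq n).
\]
Choose the $h_n$ recursively, each from a tail beyond all the indices used before. Setting $h_0=0$, we get $h_0\leq h_1\leq h_2\leq\cdots$, and the elements $x_n=h_n-h_{n-1}$ are as required.
\end{proof}

\subsection{Automorphisms}

The group $\Aut(A)$ is Polish in the topology of pointwise norm convergence. The inner automorphisms $\Ad(u)\colon a\mapsto uau^*$, for $u$ in the unitary group $U(A)$, form a Polish group $\Inn(A)\cong U(A)/U(ZA)$. A basis of its identity neighborhoods is given by
\[
V_r=\{\Ad(u):u\in U(A),\ \|u-1\|<r\}.
\]
Since $\exp(\ad(ih))=\Ad(e^{ih})$, functional calculus gives
\begin{equation}\label{eq:balls}
\exp(B_r)=V_{2\sin(r/2)}\qquad(0<r\leq1).
\end{equation}
From now on $(G_\alpha)_{\alpha<\omega_1}$ denotes Solecki's chain for $\Aut(A)/\Inn(A)$, and $G_\infty$ denotes the Polish group $\Inn(A)$.

\begin{definition}
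The \emph{automorphism length} of $A$ is $\ell_{\Aut}(A)=\ell_{\Ph}(\Aut(A)/\Inn(A))$.
\end{definition}

The second classical theorem that we need is from \cite{KR}; see also \cite[Theorem 8.7.7]{P}.

\begin{theorem}[Kadison--Ringrose]\label{thm:KR}
Every automorphism $\theta$ of $A$ with $\|\theta-\id\|<2$ is the exponential of a derivation of $A$.
\end{theorem}

\subsection{Only inner derivations}

The next statement is contained in \cite[Section 8]{L}, where, as in \cite{E,AP,Lu}, derivations are built from series over a central sequence. The proof below needs no orthogonality of the terms and no information on the spectrum of $A$. Its last step is the classical reason why a proper ideal on $\N$ is never comeager.

\begin{proposition}\label{prop:low}
The following are equivalent:
\begin{enumerate}
\item all derivations of $A$ are inner;
\item $\ell_{\Aut}(A)\leq1/2$;
\item $\ell_{\Aut}(A)\leq1/2+\varepsilon$.
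\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\Rightarrow$(2). The set $\{\theta:\|\theta-\id\|\leq1\}$ is closed in $\Aut(A)$ and contains $V_{1/2}$. By (1) and Theorem \ref{thm:KR} it is contained in $\Inn(A)$. Hence $\Inn(A)$ is a countable union of translates of this set.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). By Lemma \ref{lem:local}(3) and \eqref{eq:balls}, there are $r\in(0,1/4]$ and a $G_\delta$ subset $W$ of $\Aut(A)$ such that
\[
\exp(B_r)\subseteq W\subseteq\exp(B_{1/4}).
\]
It suffices to show that every derivation $\delta$ with $\|\delta\|<r$ is inner. Take $(x_n)$ as in Lemma \ref{lem:series}, and for $S\subseteq\N$ put
\[
\delta_S(a)=\sum_{n\in S}i[x_n,a].
\]
Since the $x_n$ are positive, $\delta_S\in B_r$ when $S$ is finite. Thus all partial sums have operator norm at most $1/2$. The series converges uniformly in $S$ for $a$ in a dense set, and therefore for each $a\in A$. It follows that $\delta_S$ is a derivation with $\|\delta_S\|\leq1/2$, and that $S\mapsto\delta_S$ is continuous from $2^{\N}$ to the strong operator topology. By the power series of the exponential, $S\mapsto\exp(\delta_S)\in\Aut(A)$ is continuous as well.

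Consequently $\mathcal S=\{S:\exp(\delta_S)\in W\}$ is a $G_\delta$ subset of $2^{\N}$. It contains the finite sets, so it is comeager. The exponential is injective on operators of norm at most $1/2<\log2$, where the logarithmic series inverts it. Hence $\delta_S\in B_{1/4}$ for all $S\in\mathcal S$. As complementation is a homeomorphism of $2^{\N}$, there is $S\in\mathcal S$ with $\N\setminus S\in\mathcal S$. Then $\delta=\delta_S+\delta_{\N\setminus S}$ is inner.
\end{proof}

\section{Central sequences}\label{sec:central}

In this section we describe the topologies induced by $G_\alpha$ on $\Inn(A)$ and by $\g_\alpha$ on $\inn(A)$ in terms of a single C*-algebra.

\subsection{A chain of C*-algebras}

Let $Q=\ell^\infty(A)/c_0(A)$. We write $\seq{x_n}$ for the class of a bounded sequence $(x_n)$, whose norm is $\limsup_n\|x_n\|$, and we identify $A$ with the constant sequences. Self-adjoint and unitary elements of $Q$ are represented by sequences of the same kind. Distances in $Q$ are denoted by $d$. For a C*-subalgebra $C$ of $Q$ containing $ZA$, put
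\[
C^\sharp=\{\seq{x_n}\in Q:d(x_n,C)\to0\},
\]
where each $x_n\in A$ is itself regarded as an element of $Q$. This is again a C*-subalgebra containing $ZA$. Indeed, it is the preimage of $\ell^\infty(C)/c_0(C)$ under the *-homomorphism $Q\to\ell^\infty(Q)/c_0(Q)$ induced by the inclusion $A\subseteq Q$.

\begin{definition}
For $\alpha<\omega_1$ and limit $\lambda<\omega_1$, set
\[
C_0=A'\cap Q,\qquad C_{\alpha+1}=C_\alpha^\sharp,\qquad
C_\lambda=\bigcap_{\alpha<\lambda}C_\alpha,\qquad C_\infty=(ZA)^\sharp.
\]
\end{definition}

Thus $C_0$ consists of the central sequences, and $C_\infty$ of the trivial ones.

\begin{lemma}\label{lem:central}
The following hold:
\begin{enumerate}
\item $d(h,C_0)\leq\|\ad(ih)\|\leq2d(h,C_0)$ for $h\in A_{\mathrm{sa}}$;
\item $C_\alpha$ is contained in the center of $Q$ for $1\leq\alpha<\omega_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\|\ad(ih)\|<r$, let $k_n$ be the partial sums provided by Lemma \ref{lem:series} for $\ad(ih)$. Then $h-\seq{k_n}\in C_0$, so $d(h,C_0)\leq r$. On the other hand $[x,a]=[x-c,a]$ for $x,a\in A$ and $c\in C_0$, so that
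\[
\|[x,a]\|\leq2d(x,C_0)\|a\|.
\]
This proves (1), and shows that $C_1$ is central in $Q$. In particular $C_1\subseteq C_0$. Since $C\mapsto C^\sharp$ preserves inclusions, induction gives $C_\alpha\subseteq C_1$ for all $\alpha\geq1$.
\end{proof}

\subsection{Phantom topologies}

We need an elementary observation, made for the center in \cite[Lemma 5.1]{KLR}. If $C$ is a C*-subalgebra of $Q$ containing $1$, $u\in Q$ is unitary, and $0<r\leq1$, then
\begin{equation}\label{eq:polar}
d(u,C)<r/2\quad\Longrightarrow\quad d(u,U(C))<r.
\end{equation}
Indeed, if $c\in C$ and $t=\|u-c\|<r/2$, then $c$ is invertible and $1-t\leq|c|\leq1+t$. The unitary $c|c|^{-1}\in C$ is therefore within distance $t$ of $c$.

\begin{proposition}\label{prop:null}
Let $\alpha<\omega_1$ or $\alpha=\infty$.
\begin{enumerate}
\item For every sequence $(u_n)$ in $U(A)$,
\[
\Ad(u_n)\to\id\text{ in }G_\alpha\quad\Longleftrightarrow\quad\seq{u_n}\in C_\alpha.
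\]
\item If $\alpha\neq0$, then $\g_\alpha$ induces a vector space topology on $\inn(A)$, and for every bounded sequence $(h_n)$ in $A_{\mathrm{sa}}$,
\[
\ad(ih_n)\to0\text{ in }\g_\alpha\quad\Longleftrightarrow\quad\seq{h_n}\in C_\alpha.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Consider first $\alpha=\infty$. The convergence in (1) means that $d(u_n,U(ZA))\to0$, which by \eqref{eq:polar} is equivalent to $d(u_n,ZA)\to0$. For (2), the norm of $\ad(ih)$ in $\inn(A)$ is $d(h,ZA_{\mathrm{sa}})=d(h,ZA)$.

For countable $\alpha$ we argue by induction. Assertion (1) holds at $0$ because $\|uau^*-a\|=\|[u,a]\|$, and assertion (2) holds at $1$ by Lemma \ref{lem:central}(1). The limit steps follow from (L), together with $C_1\subseteq C_0$ in the case of (2).

Suppose that (1) holds at $\alpha$. We claim that, for $u\in U(A)$ and $0<r\leq1$,
\[
d(u,C_\alpha)<r/2\quad\Longrightarrow\quad
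\Ad(u)\in\overline{V_r}^{\,G_\alpha}\quad\Longrightarrow\quad
d(u,C_\alpha)\leq r.
\]
For the first implication, \eqref{eq:polar} gives unitaries $z_n\in A$ such that $\seq{z_n}\in C_\alpha$ and $\|u-z_n\|<r$ for large $n$. Then $\Ad(uz_n^*)$ eventually belongs to $V_r$, and it converges to $\Ad(u)$ in $G_\alpha$ by the inductive hypothesis. For the second, suppose that $\Ad(v_n)\to\Ad(u)$ in $G_\alpha$, where $\|v_n-1\|<r$. By the inductive hypothesis $\seq{v_n^*u}$ belongs to $C_\alpha$, and its distance from $u$ is at most $r$. By the claim and (S), $\Ad(u_n)\to\id$ in $G_{\alpha+1}$ if and only if $d(u_n,C_\alpha)\to0$. This is (1) at $\alpha+1$.

Suppose that (2) holds at $\alpha$. In the same way, for $h\in A_{\mathrm{sa}}$ and $r>0$,
\[
d(h,C_\alpha)<r\quad\Longrightarrow\quad
\ad(ih)\in\overline{B_r}^{\,\g_\alpha}\quad\Longrightarrow\quad
d(h,C_\alpha)\leq r.
\]
Indeed, if $d(h,C_\alpha)<r$, then by taking real parts we find self-adjoint $c_n$ with $\seq{c_n}\in C_\alpha$ and $\|h-c_n\|<r$ for large $n$, and $\ad(i(h-c_n))\to\ad(ih)$ in $\g_\alpha$. If $\ad(ik_n)\to\ad(ih)$ in $\g_\alpha$ with $\|k_n\|<r$, then $\seq{h-k_n}$ belongs to $C_\alpha$ and is within distance $r$ of $h$. By (S), the topology that $\g_{\alpha+1}$ induces on $\inn(A)$ is thus given by the seminorm $\ad(ih)\mapsto d(h,C_\alpha)$. This yields (2) at $\alpha+1$.
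\end{proof}

\section{Comparison}\label{sec:comparison}

In this section we compare the two lengths, first at ordinal values and then at fractional ones.

\subsection{Ordinal values}

A unital C*-algebra is spanned by its unitaries, and also by its self-adjoint elements. This forces the two chains to stop together.

\begin{proposition}\label{prop:ordinal}
For $1\leq\alpha<\omega_1$,
\[
G_\alpha=\Inn(A)\quad\Longleftrightarrow\quad C_\alpha=C_\infty
\quad\Longleftrightarrow\quad\g_\alpha=\inn(A).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:local}(1), $G_\alpha=\Inn(A)$ if and only if the same sequences of inner automorphisms converge to $\id$ in $G_\alpha$ and in $G_\infty$. By Proposition \ref{prop:null}(1), this says that $C_\alpha$ and $C_\infty$ have the same unitaries.

Likewise, $\g_\alpha=\inn(A)$ if and only if the same sequences of inner derivations converge to $0$ in $\g_\alpha$ and in $\g_\infty$. It is enough to test sequences that are bounded in the Banach space $\g_\infty$. Indeed, suppose that a sequence tends to $0$ in $\g_\alpha$ but not in $\g_\infty$. Pass to a subsequence whose norms in $\g_\infty$ are bounded away from zero, and divide each term by that norm. The result still tends to $0$ in $\g_\alpha$, because the induced topology is a vector space topology. By Proposition \ref{prop:null}(2), the condition therefore says that $C_\alpha$ and $C_\infty$ have the same self-adjoint elements.
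\end{proof}

\subsection{Fractional values}

As in \cite{L}, we use the exponential map as a chart at the identity. Since $C_\alpha$ is central, we only have to multiply exponentials of commuting elements.

\begin{lemma}\label{lem:exp}
Let $1\leq\alpha<\omega_1$, and let $(\delta_n)$ and $(\delta_n')$ be sequences in $B_1$. Then
\[
\delta_n-\delta_n'\to0\text{ in }\g_\alpha\quad\Longleftrightarrow\quad
\exp(\delta_n)\exp(-\delta_n')\to\id\text{ in }G_\alpha.
\]
\end{lemma}

\begin{proof}
Write $\delta_n=\ad(ih_n)$ and $\delta_n'=\ad(ik_n)$ with self-adjoint contractions $h_n,k_n$, and put $h=\seq{h_n}$ and $k=\seq{k_n}$. By Proposition \ref{prop:null} we have to show that
\[
h-k\in C_\alpha\quad\Longleftrightarrow\quad e^{ih}e^{-ik}\in C_\alpha.
\]
By Lemma \ref{lem:central}(2), either condition implies that $h$ and $k$ commute. This is clear for the first. The second implies that $e^{ih}$ commutes with $e^{ik}$, and $ih$ and $ik$ are the principal logarithms of these unitaries. So in either case $e^{ih}e^{-ik}=e^{i(h-k)}$. As $\|h-k\|\leq2<\pi$, the elements $h-k$ and $e^{i(h-k)}$ generate the same unital C*-algebra.
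\end{proof}

\begin{proposition}\label{prop:fractional}
Let $1\leq\alpha<\omega_1$, and let $\Gamma$ be either $F_\sigma$ or $D(\boldsymbol{\Pi}^0_2)$. Then $\inn(A)$ is $\Gamma$ in $\g_\alpha$ if and only if $\Inn(A)$ is $\Gamma$ in $G_\alpha$.
\end{proposition}

\begin{proof}
Taking one or both sequences constant in Lemma \ref{lem:exp} shows that $\exp\colon B_1\to\exp(B_1)$ is a homeomorphism for the topologies induced by $\g_\alpha$ and $G_\alpha$. A subset of a Polish space is a $G_\delta$ set exactly when it is Polish in the induced topology \cite[Theorem 3.11]{K}. Hence $W\subseteq B_1$ is a $G_\delta$ subset of $\g_\alpha$ if and only if $\exp(W)$ is a $G_\delta$ subset of $G_\alpha$.

A Polish group is complete in its two-sided uniformity \cite[Corollary 1.2.2]{BK}: a sequence $(g_n)$ converges if and only if $g_ng_m^{-1}$ and $g_n^{-1}g_m$ tend to $1$ as $n,m\to\infty$. Given $(\delta_n)$ in $B_1$, apply Lemma \ref{lem:exp} to pairs of subsequences of $(\delta_n)$, and to pairs of subsequences of $(-\delta_n)$. We find that $(\delta_n)$ converges in $\g_\alpha$ if and only if $(\exp(\delta_n))$ converges in $G_\alpha$. By the previous paragraph, the first limit lies in a given set $W\subseteq B_1$ if and only if the second lies in $\exp(W)$. Hence $W$ is closed in $\g_\alpha$ if and only if $\exp(W)$ is closed in $G_\alpha$.

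Finally, by \eqref{eq:balls}, a family of subsets of $B_1$ is a basis of zero neighborhoods of $\inn(A)$ if and only if its image under $\exp$ is a basis of identity neighborhoods of $\Inn(A)$. The assertion for $F_\sigma$ now follows from Lemma \ref{lem:local}(2). The assertion for $D(\boldsymbol{\Pi}^0_2)$ follows from Lemma \ref{lem:local}(3) and Proposition \ref{prop:ordinal} at $\alpha+1$.
\end{proof}

\subsection{The comparison theorem}

We can now prove the result announced in the introduction. It contains \cite[Theorem 9.15]{L}, the only exceptional ordinal being $\alpha=0$.

\begin{theorem}\label{thm:main}
Let $A$ be a separable unital C*-algebra. If $A$ has an outer derivation, then
\[
\ell_{\Aut}(A)=\ell_{\aut}(A).
\]
Otherwise, $\ell_{\aut}(A)=0$ and $\ell_{\Aut}(A)\in\{0,1/2\}$.
\end{theorem}

\begin{proof}
If all derivations are inner, apply Proposition \ref{prop:low}. Suppose that $A$ has an outer derivation. Then $\ell_{\aut}(A)\geq1$ by definition, and $\ell_{\Aut}(A)\geq1$ by Proposition \ref{prop:low}. Let $1\leq\alpha<\omega_1$. By our indexing, $\ell_{\aut}(A)$ is at most $\alpha$, $\alpha+1/2$, or $\alpha+1/2+\varepsilon$ precisely when $\inn(A)$ is, respectively, equal to $\g_\alpha$, $F_\sigma$ in $\g_\alpha$, or $D(\boldsymbol{\Pi}^0_2)$ in $\g_\alpha$. Propositions \ref{prop:ordinal} and \ref{prop:fractional} thus show that the two lengths have the same upper bounds in $\omega_1^{\Ph}$. Hence they are equal.
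\end{proof}

\begin{corollary}
Neither $\ell_{\aut}(A)$ nor $\ell_{\Aut}(A)$ is a limit ordinal or $1/2+\varepsilon$.
\end{corollary}

\begin{proof}
The value $1/2+\varepsilon$ is excluded by the definition of $\ell_{\aut}(A)$ and by Proposition \ref{prop:low}. By Theorem \ref{thm:main}, it remains to show that $\ell_{\aut}(A)$ is not a limit ordinal $\lambda$. Suppose that $\g_\lambda=\inn(A)$. By Lemma \ref{lem:local}(1) and (L), $B_1$ is a zero neighborhood for the topology induced on $\inn(A)$ by some $\g_\alpha$ with $1\leq\alpha<\lambda$. This is a vector space topology, so the same is true of every $B_r$. Hence $\g_\alpha=\inn(A)$, and $\ell_{\aut}(A)\leq\alpha<\lambda$.
\end{proof}

\begin{remark}
The first equivalence in Proposition \ref{prop:ordinal} also holds for $\alpha=0$, with the same proof. This is the known fact that $\Inn(A)$ is closed in $\Aut(A)$ if and only if all central sequences are trivial \cite{Ph}. The two lengths therefore differ exactly when $A$ has a nontrivial central sequence and no outer derivation. The CAR algebra is an example, since derivations of simple unital C*-algebras are inner \cite{Sa}.
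\end{remark}

\end{document}
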